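\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\tilde}{\widetilde}

\title{The optimal rate of periodic homogenization for nonconvex Hamilton--Jacobi equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study Hamilton--Jacobi equations whose Hamiltonian is periodic, coercive, and locally Lipschitz, but not necessarily convex. Using the topology of the torus to select correctors, we prove that the homogenization error in two dimensions is always $o(\eps^{1/3})$. No better rate holds for all such Hamiltonians. We also show that, in each dimension $d \geq 2$, the exponent $1/3$ cannot be improved even for smooth Hamiltonians.
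\end{abstract}
\maketitle

\section{Introduction}
Throughout, $H \colon \R^d \times \R^d \to \R$ is locally Lipschitz, $\Z^d$-periodic in $x$, and coercive, meaning that $\inf_x H(x,p) \to +\infty$ as $|p| \to \infty$. We do not assume convexity. Given a Lipschitz function $u_0$ and $\eps > 0$, write $u^\eps$ for the viscosity solution of
\[
\begin{cases}
D_t u^\eps + H(\frac{x}{\eps}, D_x u^\eps) = 0 \qquad &\text{in $\R_{>0} \times \R^d$}\\
u^\eps(0,\cdot) = u_0 &\text{in $\R^d$}.
\end{cases}
\]
For each $p$, exactly one number $\overline H(p)$ makes the cell problem
\[ H(y, p + Dv) = \overline H(p) \]
solvable by a periodic function $v$, and any such $v$ is called a corrector at $p$. By the theorem of Lions--Papanicolaou--Varadhan~\cite{LPV}, $u^\eps$ converges as $\eps \to 0^+$ to the solution of
\[
\begin{cases}
D_t \overline u + \overline H(D_x \overline u) = 0 \qquad &\text{in $\R_{>0} \times \R^d$}\\
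\overline u(0,\cdot) = u_0 &\text{in $\R^d$}.
\end{cases}
\]
The error is known to be $O(\eps^{1/3})$. We show that in the plane this bound is never attained.

\begin{thm}\label{upper}
If $d = 2$, then there is a bounded function $\omega$, which depends only on $H$ and $\Lip(u_0)$ and satisfies $\omega(0^+) = 0$, such that
\[ |u^\eps(t,x) - \overline u(t,x)| \leq t^{2/3}\eps^{1/3}\,\omega(\eps/t) \qquad \text{for all $t > 0$ and $x \in \R^2$.} \]
\end{thm}

Part (a) of the next result shows that Theorem~\ref{upper} is optimal. Part (b) improves the best lower bound valid for all small $\eps$.

\begin{thm}\label{lower}
Let $d = 2$ and $u_0(x) = |x|$.
\begin{enumerate}
\item[(a)] For every positive function $\omega$ with $\omega(0^+) = 0$, there is a Lipschitz Hamiltonian such that
\[ \limsup_{\eps \to 0^+} \frac{u^\eps(1,0) - \overline u(1,0)}{\eps^{1/3}\omega(\eps)} = +\infty. \]
\item[(b)] There are a Lipschitz Hamiltonian and $c > 0$ such that, for all small $\eps$,
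\[ u^\eps(1,0) - \overline u(1,0) \geq c\,\eps^{1/3}|\log\eps|^{-1/3}(\log|\log\eps|)^{-2/3}. \]
\end{enumerate}
\end{thm}

These examples oscillate in $p$ as fast as the Lipschitz condition allows, so one might expect a better exponent for smooth $H$. There is none.

\begin{thm}\label{smooth}
For every $d \geq 2$, there are a Hamiltonian $H \in C^\infty$ and a Lipschitz function $u_0$ such that, for all small $\eps$,
\[ u^\eps(1,0) - \overline u(1,0) \geq \eps^{1/3}\exp\left(-2(\log|\log\eps|)^2\right). \]
\end{thm}

All three proofs concern the jumps of the corrector as a function of $p$. In the plane, we show that the jumps can be confined, locally, to thin strips in the variables $(D_t u, D_x u)$. A suitably curved penalty in the doubling of variables then makes them harmless. The examples force a jump each time $p$ moves by about $\eps^{1/3}$.

We leave two finer questions open: whether the power of the logarithm in Theorem~\ref{lower}(b) is optimal, and whether a smooth Hamiltonian can have error comparable to $\eps^{1/3}$ when $d \geq 3$.

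\section{Prior work}
Capuzzo-Dolcetta--Ishii~\cite{CDI} obtained the rate $O(\eps^{1/3})$ in all dimensions. For convex $H$, after work of Mitake--Tran--Yu~\cite{MTY}, Cooperman~\cite{Coop} proved the rate $O(\eps|\log\eps|)$. Tran--Yu~\cite{TY} then reached the optimal rate $O(\eps)$ by means of a lemma of Burago~\cite{Burago}.

Without convexity, Cooperman~\cite{Slow} found examples with error of order $\eps^{1/2}$. The closest work to ours is the recent paper~\cite{JSTY}, whose results we quote from the account of Liu--Wang--Zhang~\cite[Section 1.1]{LWZ}. For Lipschitz Hamiltonians, it proves the sharp rate $O(\eps^{1/2})$ when $d = 1$, a lower bound of order $\eps^{1/3}$ when $d \geq 3$, and a lower bound of order $\eps^{1/3}|\log\eps|^{-4/3}$ when $d = 2$. Theorems~\ref{upper} and~\ref{lower} settle the remaining dimension. The optimal rate is therefore $O(\eps^{1/2})$ for $d = 1$, $o(\eps^{1/3})$ for $d = 2$, and $O(\eps^{1/3})$ for $d \geq 3$.

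Several ingredients below are borrowed. Section~\ref{sec-atlas} refines the doubling argument of~\cite{CDI}. The use of crossing curves on the torus goes back to Hedlund~\cite{Hedlund}. The idea of making a player pay to switch between two highways is from~\cite{Slow}, and we do not claim that the mechanism in Section~\ref{sec-slow} differs from that of~\cite{JSTY}. The same balance of exponents appears in online learning with switching costs~\cite{DDKP}. Iterating a tent map to produce exponentially many oscillations is a familiar device; see~\cite{Telgarsky}.

\section{Homogenization via a choice of correctors}\label{sec-atlas}
Differential inequalities are meant in the viscosity sense, and $\|\cdot\|$ is the supremum norm. Besides comparison and stability, we use the following standard facts (see~\cite{Tran}).
\begin{enumerate}
\item[(F1)] The functions $u^\eps$ and $\overline u$ are $\Lambda$-Lipschitz in $(t,x)$, where $\Lambda = \Lambda(H, \Lip(u_0))$.
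\item[(F2)] Correctors are Lipschitz, uniformly for $p$ in bounded sets, and $\overline H$ is locally Lipschitz.
\item[(F3)] If $w, w'$ are Lipschitz, $H(y,Dw) \leq \mu$, $H(y,Dw') \geq \mu'$, and $w - w'$ has a local maximum, then $\mu' \leq \mu$. The same holds for the evolution equation.
\end{enumerate}
In this section and the next, coercivity enters only through the existence of correctors, (F1), and (F2). These survive the substitution $(u, H(x,p)) \mapsto (-u, -H(x,-p))$, so it suffices to bound $u^\eps - \overline u$ from above.

Set $P := \Lambda + 1$. Fix $K$ so that $y \mapsto p\cdot y + v(y)$ is $(K-1)$-Lipschitz for every corrector $v$ at any $|p| \leq P+1$. Let $\cS(p,\mu)$ be the set of periodic functions $v$ such that
\[ p \cdot y + v(y) \text{ is $K$-Lipschitz} \qquad\text{and}\qquad H(y, p + Dv) \geq \mu. \]
If $|p| \leq P+1$, the oscillation of such a function is at most $B := d(K+P+1)$. Constants $C$ depend only on $H$ and $\Lambda$, and may change from line to line.

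\begin{defn}
A \textit{$\kappa$-chart} consists of an open ball $U \subseteq \R^d$, a unit vector $e$, a nonempty bounded set $Q \subseteq \R$, a half-line $M \subseteq \R$, and a continuous periodic function $m$ with $\|m\| \leq B$, with the following property. Whenever
\[ p \in U, \qquad p \cdot e \in Q, \qquad \mu \in M, \qquad \mu \leq \overline H(p), \]
some $v \in \cS(p,\mu)$ satisfies $\|v - m\| \leq \kappa$.

A \textit{$\kappa$-atlas} is a finite family of $\kappa$-charts such that, for all $|p| \leq P$ and $\mu \in \R$, one of the charts has $p \in \frac12 U$, $p \cdot e \in Q$, and $\mu \in M$. Here $\frac12 U$ is the concentric ball of half the radius.
\end{defn}

\begin{lem}\label{atlas-rate}
If a $\kappa$-atlas exists, then $u^\eps - \overline u \leq C(\kappa\eps)^{1/3}$ on $[0,1] \times \R^d$ for all $\eps \leq \eps_0$. The number $\eps_0 > 0$ depends on $H$, $\Lambda$, $\kappa$, and the atlas, but $C$ depends only on $H$ and $\Lambda$.
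\end{lem}

Charts with $m = 0$ give a $B$-atlas in any dimension, so the lemma contains the bound of~\cite{CDI}.

\begin{proof}
Index the charts by $j$ and put $\delta := (\kappa\eps)^{1/3}$. We take $\eps$ small whenever needed; in particular $\eps \leq \delta$. Two constants $C_1, C_2$ are chosen below, and $C$ does not depend on them.

\textit{Step 1.} We construct the penalty. For nonempty $E \subseteq \R$, let $\psi_E \colon \R \to [0,1]$ be smooth, with $\psi_E = 0$ where $\dist(\cdot,E) \leq \delta$, $\psi_E = 1$ where $\dist(\cdot,E) \geq 3\delta$, and $|\psi_E'| \leq C/\delta$. Then $\psi_E'$ is supported in $\{0 < \dist(\cdot,E) \leq 3\delta\}$. If $E$ is bounded or a half-line, these sets have finite measure and decrease to the empty set as $\delta \to 0$. Hence
\begin{equation}\label{thin}
\int_\R (\delta\psi_E')^2 \to 0 \qquad \text{as $\eps \to 0$.}
\end{equation}
Fix a smooth $\chi_j \colon \R^d \to [0,1]$ which is $0$ on $\frac12 U_j$ and $1$ outside $\frac34 U_j$. For $\xi = (\tau,p) \in \R^{1+d}$, define
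\[ \pi_j(\xi) := 3B\left(\chi_j(p) + \psi_{Q_j}(p \cdot e_j) + \psi_{M_j}(-\tau - C_1\delta)\right). \]
List the last two terms in the parentheses, over all $j$, as $\psi_\alpha(\ell_\alpha \cdot \xi)$ with $|\ell_\alpha| = 1$. Define $\rho_\alpha$ by $\rho_\alpha'' = (\delta\psi_\alpha'/\kappa)^2$ and $\rho_\alpha(0) = \rho_\alpha'(0) = 0$, and set
\[ R(\xi) := \delta\Big(\tfrac12|\xi|^2 + \sum_\alpha \rho_\alpha(\ell_\alpha \cdot \xi)\Big). \]
By~\eqref{thin}, $\sum_\alpha \|\rho_\alpha'\| \leq 1$ for small $\eps$. So the Legendre transform $\Phi$ of $R$ is smooth, and
\begin{equation}\label{phi}
\Phi(0) = 0, \qquad \Phi(Z) \geq \frac{(|Z|-\delta)_+^2}{2\delta}, \qquad D^2\Phi(Z) = D^2R(D\Phi(Z))^{-1} \leq \delta^{-1}I.
\end{equation}

Let $\Phi_j := \Phi + \eps\,\pi_j \circ D\Phi$. We claim that
\begin{equation}\label{grad}
|D\Phi_j - D\Phi| \leq 9B\delta.
\end{equation}
At $\xi = D\Phi(Z)$, put $A := \delta^{-1}D^2R(\xi)$ and $a := \kappa^{-1}\delta\,\psi_\alpha'(\ell_\alpha\cdot\xi)\,\ell_\alpha$. Since $A \geq I + a \otimes a$, we have $|A^{-1}a|^2 \leq a \cdot A^{-1}a \leq 1$. The gradient of $\eps\psi_\alpha(\ell_\alpha \cdot D\Phi)$ equals $\eps\kappa\delta^{-2}A^{-1}a$, so its length is at most $\delta$. The term containing $\chi_j$ has gradient at most $\eps\|D\chi_j\|/\delta$, which is at most $\delta$ for small $\eps$. This proves~\eqref{grad}.

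\textit{Step 2.} We double the variables. For $0 < \beta \leq \delta$, $X = (t,x) \in [0,2) \times \R^d$, and $Y = (s,y) \in [0,\infty) \times \R^d$, let
\[ \Theta(X,Y,j) := u^\eps(X) - \overline u(Y) - \Phi_j(X-Y) - \eps m_j(x/\eps) - \frac{C_2\delta}{2-t} - \beta\sqrt{1+|x|^2}. \]
By (F1) and~\eqref{phi}, $\Theta$ has a maximum point $(\overline X, \overline Y, j)$. Comparing it with $(\overline X, \overline X, j)$ gives $|\overline X - \overline Y| \leq C\delta$. If $\min(\overline t, \overline s) \leq \delta$, then (F1) gives $\max\Theta \leq C\delta$. The lemma follows by sending $\beta \to 0$, provided that we exclude the other case.

Suppose, then, that $\overline t, \overline s > \delta$, and let $(\tau,p) := D\Phi(\overline X - \overline Y)$. The vector $D\Phi_j(\overline X - \overline Y)$ lies in the subdifferential of $\overline u$ at $\overline Y$. By~\eqref{grad},
\[ |p| \leq P \qquad\text{and}\qquad \tau + \overline H(p) \geq -C\delta. \]
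Some chart $i$ has $\pi_i(\tau,p) = 0$, so maximality in $j$ forces $\pi_j(\tau,p) \leq 2B$. Each of the three terms in the parentheses defining $\pi_j$ is therefore less than $1$. It follows that there are $p' \in U_j$ and $\mu \in M_j$ with
\[ p' \cdot e_j \in Q_j, \qquad |p'-p| \leq 3\delta, \qquad |\mu + \tau + C_1\delta| \leq 3\delta. \]
Since $\overline H(p') \geq -\tau - C\delta$, we can fix $C_1$ so that $\mu \leq \overline H(p')$. The chart now provides $v \in \cS(p',\mu)$ with $\|v - m_j\| \leq \kappa$.

\textit{Step 3.} We replace $m_j$ by $v$. Define
\[ W(X) := \Phi_j(X - \overline Y) + \eps v(x/\eps) + \frac{C_2\delta}{2-t} + \beta\sqrt{1+|x|^2} + \frac{|X - \overline X|^2}{\delta}. \]
Because $\eps\|v - m_j\| \leq \delta^3$, the function $u^\eps - W$ attains its maximum at a point $\widehat X$ with $|\widehat X - \overline X|^2 \leq 2\delta^4$. In particular $\widehat t > 0$. By~\eqref{phi} and~\eqref{grad}, near $\widehat X$ the smooth function $W - \eps v(\cdot/\eps)$ has spatial gradient within $C\delta$ of $p'$, and time derivative at least $\tau + C_2\delta/4 - C\delta$. Thus, near $\widehat X$,
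\[ D_t W + H(x/\eps, D_x W) \geq \tau + \mu + C_2\delta/4 - C\delta \geq (C_2/4 - C_1 - C)\delta. \]
For large $C_2$ the right side is positive, which contradicts (F3).
\end{proof}

\section{The case $d=2$}
We now construct a $\kappa$-atlas for every $\kappa > 0$.

\begin{defn}
A continuous function $f$ has a \textit{peak} if $\max_{\overline D} f > \max_{\partial D} f$ for some bounded open set $D$. A family of periodic functions is \textit{peak-free} if no difference of two of its members has a peak.
\end{defn}

Fix $\kappa > 0$ and $|p_*| \leq P$, and write $\mu_* := \overline H(p_*)$. Correctors at $p_*$ need not form a peak-free family. We first repair this, treating the levels above and below $\mu_*$ separately.

\begin{lem}\label{peak-free}
Let $M$ be either $(\mu_*,\infty)$ or $(-\infty,\mu_*]$. There are $r \in (0,1]$ and a finite peak-free family $\cM$, whose members satisfy $m(0) = 0$ and $\|m\| \leq B$, with the following property. For each $p$ with $|p - p_*| \leq r$, there are $m_p \in \cM$ and a function $g_p$ such that $\|g_p - m_p\| \leq \kappa$ and
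\[ g_p \in \cS(p,\mu) \qquad \text{for all $\mu \in M$ with $\mu \leq \overline H(p)$.} \]
\end{lem}
\begin{proof}
Adding constants at the end arranges $m(0) = 0$. Let $\cC(p)$ be the set of correctors at $p$ which vanish at $0$. By (F2) and stability, $\{(p,v) : |p| \leq P+1,\ v \in \cC(p)\}$ is compact.

\textit{Step 1.} We treat $M = (\mu_*,\infty)$. Let $\cC^+ \subseteq \cC(p_*)$ be the compact set of limits of sequences $v_n \in \cC(p_n)$ with $p_n \to p_*$ and $\overline H(p_n) > \mu_*$. Suppose that $m, m' \in \cC^+$ and that $m - m'$ has a peak. If $v_n \to m'$ is such a sequence, then
\[ (p_* \cdot y + m) - (p_n \cdot y + v_n) \]
has a local maximum for large $n$. So (F3) gives $\overline H(p_n) \leq \mu_*$, which is absurd. Hence $\cC^+$ is peak-free.

Let $\cM$ be a finite $\kappa/2$-net of $\cC^+$, or $\{0\}$ if $\cC^+$ is empty. If $r$ is small and $\overline H(p) > \mu_*$, then by compactness any $g_p \in \cC(p)$ is within $\kappa$ of $\cM$. If $\overline H(p) \leq \mu_*$, there is nothing to check.

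\textit{Step 2.} For $M = (-\infty,\mu_*]$, we introduce an operation which removes peaks. Let $w$ be $K$-Lipschitz. A \textit{dent} of $w$ is a $K$-Lipschitz function $\phi \leq w$ such that the set $\{\phi < w\}$ is bounded and $H(y,D\phi) \geq \mu_*$ in this set. The minimum of two dents is a dent. Let $T_Lw$ be the infimum of the dents for which $\{\phi < w\}$ has diameter at most $L$. This is a $K$-Lipschitz function below $w$.

Near a point where $T_Lw < w$, the function $T_Lw$ is an infimum of supersolutions. At any other point, a test function which touches $T_Lw$ from below also touches $w$. Therefore
\begin{equation}\label{dent}
\begin{gathered}
H(y,DT_Lw) \geq \mu_* \quad\text{in $\{T_Lw < w\}$},\\
H(y,Dw) \geq \mu \ \text{ implies } \ H(y,DT_Lw) \geq \min(\mu,\mu_*).
\end{gathered}
\end{equation}
The map $T_L$ commutes with lattice translations and with adding constants. So, for periodic $v$, we may write $T_L(p \cdot y + v) = p \cdot y + T_L^pv$ with $T_L^pv$ periodic.

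Next, suppose that $|w - w'| \leq a$ on the closed ball of radius $L$ about $y_0$. Let $\phi$ be a competitor for $T_Lw$ with $\phi(y_0) < w(y_0)$. The function equal to $\min(\phi + a, w')$ on $\{\phi < w\}$, and to $w'$ elsewhere, is a competitor for $T_Lw'$. Hence $T_Lw'(y_0) \leq T_Lw(y_0) + a$, and consequently
\begin{equation}\label{dent-cont}
\|T_L^pv - T_L^{p'}v'\| \leq \|v - v'\| + L|p - p'|.
\end{equation}

\textit{Step 3.} Suppose first that $T_L^{p_*}v_* \leq v_* - 1$ for some $L$ and some $v_* \in \cC(p_*)$. For $p$ near $p_*$, set $g_p := T_L^pv_*$. By~\eqref{dent-cont}, $g_p < v_*$ everywhere, so $g_p \in \cS(p,\mu_*)$ by~\eqref{dent}. The single function $T_L^{p_*}v_*$ serves as $\cM$.

Otherwise, for each $v_* \in \cC(p_*)$, the equi-Lipschitz periodic functions $T_L^{p_*}v_*$ are bounded below. As $L \to \infty$, they decrease uniformly to a limit $Tv_* \in \cS(p_*,\mu_*)$.

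We claim that $Tv_* - m'$ has no peak for any $m' \in \cS(p_*,\mu_*)$. Write $W := p_* \cdot y + Tv_*$ and $W' := p_* \cdot y + m'$. If the claim fails, there are a bounded open set $D$, a point $y_0 \in D$, and a number $c$ with
\[ \max_{\partial D}(W - W') < c < (W - W')(y_0). \]
The function $W$ is the infimum of all dents of $p_* \cdot y + v_*$. Since $\partial D$ is compact, a minimum $\phi$ of finitely many dents satisfies $\phi < W' + c$ on $\partial D$. Replacing $\phi$ by $\min(\phi, W' + c)$ inside $D$ gives a dent which is below $W$ at $y_0$, a contradiction. So $\{Tv_* : v_* \in \cC(p_*)\}$ is peak-free.

Cover $\cC(p_*)$ by finitely many open balls of radius $\kappa/3$, with centers $v_i \in \cC(p_*)$. Choose $L$ so that $\|T_L^{p_*}v_i - Tv_i\| \leq \kappa/3$ for all $i$, and let $\cM := \{Tv_i\}$. For small $r$, the same balls cover $\cC(p)$, and $Lr \leq \kappa/3$. By~\eqref{dent} and~\eqref{dent-cont}, we can take $g_p := T_L^pv$ for any $v \in \cC(p)$.
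\end{proof}

From now on $d = 2$. A \textit{loop} is a path from some $y \in \R^2$ to $y + n$, where $n \in \Z^2 \setminus \{0\}$, and its \textit{direction} is the line $\R n$. Loops with different directions have nonzero intersection number on the torus, so they meet modulo $\Z^2$.

\begin{lem}\label{ridge}
Let $\cM$ be a peak-free family of continuous functions which vanish at $0$. There is a unit vector $e$ such that, for all $m, m' \in \cM$ and $a > 0$, the set $\{m - m' > \max(m - m') - a\}$ contains a loop with direction $\R e$.
\end{lem}
\begin{proof}
Let $f = m - m'$ and $c < c' < \max f$. Since $f$ has no peak, each component of $\{f > c'\}$ is unbounded. Such a component contains two points whose difference is arbitrarily close to a nonzero lattice vector. By uniform continuity, $\{f > c\}$ contains a loop. The same applies to $-f$.

If $m \neq m'$, then $f$ is nonconstant. For $\min f < c < \max f$, the sets $\{f > c\}$ and $\{f < c\}$ are periodic and disjoint, and both contain loops. All these loops therefore have one direction. It does not depend on $c$, since the sets are nested, and we call it $\ell(f) = \ell(-f)$.

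Now let $f_1 = m - m'$ and $f_2 = m' - m''$, where $m, m', m''$ are distinct, and suppose that $\ell(f_1) \neq \ell(f_2)$. Loops on which $f_1$ and $f_2$ are nearly maximal must then meet, so $\max(f_1 + f_2) = \max f_1 + \max f_2$. Take a loop on which $f_1 + f_2 = m - m''$ is nearly maximal. Both $f_1$ and $f_2$ are nearly maximal on it, so its direction equals both $\ell(f_1)$ and $\ell(f_2)$, a contradiction.

Thus pairs which share a member have the same direction, and so all pairs do. The case $m = m'$ is trivial, as is the case of a single function.
\end{proof}

These loops let us change the slope transverse to $e$ without changing the level $\mu$.

\begin{lem}\label{atlas}
If $d = 2$, then a $4\kappa$-atlas exists for every $\kappa > 0$.
\end{lem}
\begin{proof}
Fix $p_*$ and one of the two half-lines $M$. Take $r$ and $\cM$ from Lemma~\ref{peak-free}, and $e$ from Lemma~\ref{ridge}.

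For each ordered pair $m, m' \in \cM$, choose a loop with direction $\R e$ on which $m - m' > \max(m - m') - \kappa$. Let $\Gamma_{m,m'}$ be the union of its lattice translates. This closed periodic set contains a doubly infinite curve which stays near a line parallel to $e$, together with all lattice translates of that curve. So there is a number $b$ such that, for every pair, each component of $\R^2 \setminus \Gamma_{m,m'}$ lies in a strip of width $b$ parallel to $e$. Decrease $r$ so that $2rb \leq \kappa$, and let $U$ be the open ball of radius $r$ about $p_*$.

\textit{Step 1.} Let $p, p' \in \overline U$ with $p \cdot e = p' \cdot e$, and let $m, m' \in \cM$. Suppose that $v \in \cS(p,\mu)$ and $v' \in \cS(p',\mu)$ satisfy $\|v - m\| \leq \kappa$ and $\|v' - m'\| \leq \kappa$. We show that some $\tilde v \in \cS(p',\mu)$ has $\|\tilde v - m\| \leq 4\kappa$.

Write $\Gamma := \Gamma_{m,m'}$ and $c := \max(m - m')$. For $y$ in a component $S$ of $\R^2 \setminus \Gamma$, put
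\[ \theta(y) := \sup_{z \in S}\,(p' - p) \cdot (z - y). \]
Then $\theta$ is periodic, and $0 \leq \theta \leq \kappa$ because $p' - p$ is orthogonal to $e$. Define
\[ \tilde v := \min(v + \theta,\ v' + c - 3\kappa) \quad\text{outside $\Gamma$}, \qquad \tilde v := v' + c - 3\kappa \quad\text{on $\Gamma$}. \]
On $\Gamma$ we have $v \geq m - \kappa > m' + c - 2\kappa \geq v' + c - 3\kappa$. So $\tilde v = v' + c - 3\kappa$ in a neighborhood of $\Gamma$. On each component $S$, the function $p' \cdot y + v + \theta$ differs from $p \cdot y + v$ by a constant.

It follows that $p' \cdot y + \tilde v$ is locally a minimum of $K$-Lipschitz supersolutions of $H \geq \mu$, and $\tilde v \in \cS(p',\mu)$. Finally, $\tilde v \leq v + \kappa \leq m + 2\kappa$ and $\tilde v \geq \min(m - \kappa, m' + c - 4\kappa) \geq m - 4\kappa$.

\textit{Step 2.} For each $q \in \{p \cdot e : p \in U\}$, let $p(q)$ maximize $\overline H$ on the segment $\{p \in \overline U : p \cdot e = q\}$. For $m \in \cM$, set $Q_m := \{q : m_{p(q)} = m\}$.

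Suppose that $p \in U$, $q = p \cdot e \in Q_m$, $\mu \in M$, and $\mu \leq \overline H(p)$. Then also $\mu \leq \overline H(p(q))$. So $g_{p(q)} \in \cS(p(q),\mu)$ and $g_p \in \cS(p,\mu)$, and Step 1 gives an element of $\cS(p,\mu)$ within $4\kappa$ of $m$. Hence $(U, e, Q_m, M, m)$ is a $4\kappa$-chart whenever $Q_m$ is nonempty.

Do this for both half-lines, using the smaller of the two radii. Finitely many of the resulting balls $\frac12 U$ cover $\{|p| \leq P\}$, and their charts form an atlas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
By Lemmas~\ref{atlas-rate} and~\ref{atlas} and the symmetry noted above, $\eps^{-1/3}\|u^\eps(1,\cdot) - \overline u(1,\cdot)\| \to 0$, uniformly over initial data with a given Lipschitz constant. By (F1), this quantity is also bounded for $\eps$ away from $0$. This is the theorem for $t = 1$. For general $t$, apply it to $t^{-1}u^\eps(t\,\cdot, t\,\cdot)$, which solves the problem at scale $\eps/t$ with initial data of the same Lipschitz constant.
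\end{proof}

\section{Slow convergence}\label{sec-slow}
Both of our examples rest on the following lemma, which holds in every dimension.

\begin{lem}\label{switch}
Let $N \geq 1$, $\theta > 0$, $\theta' \geq 0$, and $0 < \kappa \leq 1$. For integers $|j| \leq N$, let $p_j \in \R^d$ and $\mu_j \in \R$ be affine in $j$, with $u_0(x) \geq p_j \cdot x + \mu_j$. Let $v_j$ be periodic Lipschitz functions with $\|v_j\| \leq 1$, and assume the following.
\begin{enumerate}
\item[(i)] If $|j| = N$, then $H(y, p_j + Dv_j) \leq \mu_j + \theta'$ in $\R^d$.
\item[(ii)] If $|j| < N$, then $H(y, p_j + Dv_j) \leq \mu_j - \theta$ in an open set $\Omega_j$. Outside $\Omega_j$, we have $v_i \geq v_j + \kappa$ whenever $|i - j| = 1$ and $|i| < N$.
\end{enumerate}
If $\theta + \theta' < \eps\kappa N^2$, then $u^\eps(1,0) \geq \theta - 5\eps$.
\end{lem}
\begin{proof}
Add $3$ to $v_N$ and $v_{-N}$, so that the last inequality in (ii) also holds for $|i| = N$. Define
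\[ w_j(t,x) := p_j \cdot x + (1-t)\mu_j + t\Big(\theta - (\theta + \theta')\frac{j^2}{N^2}\Big) + \eps v_j(x/\eps), \qquad w := \max_j w_j. \]
The functions $w_{\pm N}$ are subsolutions everywhere. For $|j| < N$, the function $w_j$ is a subsolution where $x/\eps \in \Omega_j$. At any other point with $t \leq 1$,
\[ \tfrac12(w_{j-1} + w_{j+1}) - w_j \geq \eps\kappa - (\theta + \theta')/N^2 > 0, \]
so $w_j < w$ there. Hence $w$ is a subsolution for $t \leq 1$. Since $w(0,\cdot) \leq u_0 + 4\eps$ and $w(1,0) \geq \theta - \eps$, comparison finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $\kappa_k$ and $\eps_k$ be positive sequences with $\sum_k \kappa_k \leq \frac18$ and $\eps_k \leq \kappa_k^2$. Set $N_k := \lceil 2(\kappa_k\eps_k)^{-1/3} \rceil$, so that $N_k \geq 1/\kappa_k$. Choose disjoint open intervals $I_k \subseteq (0,\frac12)$ of length $4\kappa_k$, with centers $b_k$. Let $\chi_k(s) := \min(1, (2 - |s - b_k|/\kappa_k)_+)$, and define
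\[ g(p) := \sum_k \frac{\chi_k(p_1)\cos(2\pi N_kp_2)}{N_k}, \qquad H(x,p) := g(p)\cos(2\pi x_1) - |g(p)| + (|p| - 2)_+. \]
This Hamiltonian is Lipschitz and coercive.

\textit{Step 1.} We show that $\overline H(p) = 0$ for $|p| \leq 2$, so that $\overline u(t,x) = |x|$. Since $H \leq 0$ for such $p$, (F3) gives $\overline H(p) \leq 0$. For the reverse inequality, we need a periodic $v$ with $H(y,p + Dv) \geq 0$. If $p_1$ lies in no $I_k$, take $v = 0$.

If $p_1 \in I_k$, choose $x_* \in \{0,\frac12\}$ with $\cos(2\pi x_*)\cos(2\pi N_kp_2) \geq 0$. Let $v = v(x_1)$ be periodic and piecewise linear, such that $p_1 + v'$ takes only the two endpoint values of $I_k$, and such that the convex corners are exactly at $x_* + \Z$. Away from the corners, $g(p + Dv) = 0$. At a convex corner, $H \geq 0$ for all slopes in $\overline{I_k}$, by the choice of $x_*$. At a concave corner there is no test function from below. So $v$ is a supersolution.

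\textit{Step 2.} Apply Lemma~\ref{switch} with $N = N_k$, $\mu_j = 0$, the slopes $(b_k, j/(2N_k))$, and
\[ v_j := (-1)^{j+1}\frac{\kappa_k}{2\pi}\cos(2\pi y_1), \qquad \Omega_j := \{(-1)^j\cos(2\pi y_1) < \tfrac12\}. \]
Along the $j$th of these functions, the Hamiltonian equals $((-1)^j\cos(2\pi y_1) - 1)/N_k$. So the hypotheses hold with $\theta = 1/(2N_k)$, $\theta' = 0$, and $\kappa = \kappa_k/(2\pi)$. The condition $\theta < \eps\kappa N^2$ holds for all $\eps \geq \eps_k$. Since $(\kappa_k\eps_k)^{1/3} \geq \eps_k^{1/2}$, for large $k$ we obtain
\[ u^\eps(1,0) - \overline u(1,0) \geq \tfrac16(\kappa_k\eps_k)^{1/3} - 5\eps \geq \tfrac17(\kappa_k\eps_k)^{1/3} \qquad \text{for $\eps_k \leq \eps \leq 2\eps_k$.} \]

For (a), take $\kappa_k = 2^{-k-3}$ for $k \geq 1$, and take $\eps_k$ so small that $\omega(\eps_k) \leq \kappa_k$. For (b), take $\eps_k = 2^{-k}$ and $\kappa_k = k^{-1}(\log k)^{-2}$, starting from a large $k$.
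\end{proof}

\section{Smooth Hamiltonians}
A smooth Hamiltonian cannot contain the rapid oscillation of $g$, so we make the equation compute it. A sawtooth with about $2^k$ teeth can be built from $O(k^2)$ minima, maxima, and additions. We perform these operations with an equation in one space variable $y$, whose time variable $s$ will become $x_2$. In this section, $C$ denotes a universal constant, and $C_r$ depends only on $r$.

\begin{defn}
Fix $n \geq 2$. A \textit{row} is a $2n$-periodic sequence $(a_i)_{i \in \Z}$ in $[-1,1]$. A \textit{gate} is a map $a \mapsto a'$, depending on a parameter $\nu \in [-1,1]$, which has two parts.
\begin{enumerate}
\item Add $\alpha_i + \nu\beta_i$ to each $a_i$, where $\alpha, \beta$ are $2n$-periodic and $|\alpha_i| + |\beta_i| \leq 1$. We only apply the gate when the result $\tilde a$ is a row.
\item Replace one entry $\tilde a_{i_0}$, and its periodic copies, by $\min(\tilde a_{i_0}, \tilde a_{i_1})$ or by $\max(\tilde a_{i_0}, \tilde a_{i_1})$, where $|i_1 - i_0| \leq 1$.
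\end{enumerate}
A $2n$-periodic function $\phi$ \textit{stores $a$ with error $\eta$} if $\|\phi\| \leq 4$ and $|\phi(y) - a_i| \leq \eta$ whenever $|y - i| \leq \frac1{16}$.
\end{defn}

\begin{lem}\label{gate}
There is a universal $C_0 \geq 60$ with the following property. For each gate and each $T \geq 1$, there is a smooth function $G(s,y,p,\nu)$ which is $2n$-periodic in $y$, is supported in a compact subset of $(0,1)$ in $s$, and has derivatives of each order $r \geq 0$ bounded by $C_rT$ for $|\nu| \leq 3$. If $|\nu| \leq 1$, $\Lip(\phi) \leq C_0$, and $\phi$ stores $a$ with error $\eta \leq \frac12$, then the solution of
\[ D_s u + G(s,y,D_yu,\nu) = 0, \qquad u(0,\cdot) = \phi \]
satisfies $|u| + |D_yu| \leq C$, $\Lip(u(1,\cdot)) \leq C_0$, $\|u(1,\cdot)\| \leq \frac52$, and
\[ |u(1,y) - a_i'| \leq \eta + Ce^{-T} \qquad \text{whenever $|y - i| \leq \tfrac18$.} \]
\end{lem}
\begin{proof}
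We run five autonomous Hamiltonians in succession, the first four for time $1$ and the last for time $T$. To obtain $G$, multiply them by bump functions of $s$ with disjoint supports and with these integrals. All slopes will be bounded by a universal constant, so we may then cut $G$ off for large $|p|$. We describe a gate which takes a minimum. For a maximum, replace each of the last four Hamiltonians $h(y,p)$ by $-h(y,-p)$.

\textit{Step 1.} Running the Hamiltonian $-V(y)$ for unit time adds $V$ to the solution. We use this twice. First add $\sum_i(\alpha_i + \nu\beta_i)\zeta(y - i)$, where $0 \leq \zeta \leq 1$ is a bump supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac1{16},\frac1{16}]$. Then add a fixed smooth, even, $1$-periodic function $V \geq 0$, with $V(0) = 0$ and $V(y) \geq 9$ for $\dist(y,\Z) \geq \frac1{16}$.

\textit{Step 2.} Run $p^2/16$, which replaces $u$ by $\min_z(u(z) + 4(y - z)^2)$. The nearest integer $z$ gives a value at most $\frac52$, while points with $\dist(z,\Z) \geq \frac1{16}$ give at least $4$. So the result is $8$-Lipschitz and is within $\eta$ of
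\[ \min_i\,(\tilde a_i + c(y - i)), \qquad\text{where}\quad c(y) := \min_{|z| \leq 1/16}\big(V(z) + 4(y - z)^2\big). \]
The function $c$ is even, and $4(|y| - \frac1{16})_+^2 \leq c(y) \leq 4y^2$. Hence the displayed minimum lies in $[-1,2]$. It equals $\tilde a_i$ at $y = i$, and $\min(\tilde a_i, \tilde a_{i+1}) + c(\frac12)$ at $y = i + \frac12$.

Next subtract $c(\frac12)\sin^2(\pi y)$, and call the result $u_*$. Then $\|u_*\| \leq \frac52$, $\Lip(u_*) \leq 12$, and $|u_*(z_i) - a_i'| \leq \eta$. Here $z_i := i$, except that $z_{i_0} := (i_0 + i_1)/2$, and likewise for the periodic copies of $i_0$.

\textit{Step 3.} Let $J_i$ be the convex hull of $z_i$ and $[i - \frac18, i + \frac18]$, and let $J_i^+$ be its $\frac18$-neighborhood. The intervals $J_i^+$ are at least $\frac18$ apart. Choose a smooth $2n$-periodic $b$, with universal bounds on all derivatives, such that $b(y) = y - z_i$ on $J_i^+$. Fix a smooth $\Psi \geq 0$ which vanishes on $[-60,60]$ and equals $p^2$ for large $|p|$.

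Run $b(y)p + \Psi(p)$ for time $T$, starting from $u_*$. Constants are solutions, so $|u| \leq \frac52$. Coercivity gives a universal Lipschitz bound, which we take as $C_0$. On $J_i^+$, consider
\[ u_*(z_i) \pm \big(12e^{-s}|y - z_i| + 48\dist(y,J_i)\big). \]
Their slopes are at most $60$, so for them the equation is the linear equation $D_su + (y - z_i)D_yu = 0$. The upper function is a supersolution and the lower one is a subsolution. They enclose $u$ at $s = 0$ and on $\partial J_i^+$. By comparison, $|u(T,y) - u_*(z_i)| \leq 12e^{-T}$ on $J_i$.
\end{proof}

\begin{lem}\label{circuit}
Let $k \geq 3$, $n := k+1$, and $\gamma := 2^{-k-5}$. There are an integer $S \leq Ck^2$ and a smooth function $G_k(s,y,p,\nu)$, which is $S$-periodic in $s$, is $2n$-periodic in $y$, and has derivatives of each order $r \geq 0$ bounded by $C_rk$ for $|\nu| \leq 3$, such that the following hold. Write $\mathcal L_\nu v := D_sv + G_k(s,y,D_yv,\nu)$.
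\begin{enumerate}
\item[(a)] For each $|\nu| \leq 1$, there are $v^\pm$ with $\mathcal L_\nu v^+ \geq 0$ and $\mathcal L_\nu v^- \leq 4\gamma/S$.
\item[(b)] For $\nu_j := j2^{1-k} \in [-1,1]$, there are functions $v_j$ and closed periodic sets $Z_j$ such that $\mathcal L_{\nu_j}v_j \leq -\gamma/(2S)$ outside $Z_j$, and $v_{j \pm 1} \geq v_j + \frac1{32}$ on $Z_j$.
\end{enumerate}
All these functions have the same periods as $G_k$ and satisfy $|v| + |Dv| \leq Ck$.
\end{lem}
\begin{proof}
Let $f_0 := \nu$ and $f_{l+1} := |f_l| - 2^{-l-1}$. By induction, $f_k$ is a triangle wave in $\nu \in [-1,1]$, with $|f_k| \leq 2^{-k}$ and $f_k(\nu_j) = (-1)^j2^{-k}$. Put $\rho := \frac1{16}$ and $g := \rho f_k$, so that $|g| \leq 2\gamma$ and $g(\nu_j) = (-1)^j2\gamma$.

Write $[A_+,A_-]$ for the row which equals $A_+$ on the block $1 \leq i \leq n$ and $A_-$ on the block $1-n \leq i \leq 0$.

\textit{Step 1.} We find a sequence of at most $Ck^2$ gates which, for $A_\pm \in [0,\rho]$, maps $[A_+,A_-]$ to $[A_+',A_-']$, where
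\begin{equation}\label{update}
A_\pm' = \min(A_\pm \pm g,\ A_\mp \mp g + \rho) - \gamma.
\end{equation}
First add $(-1)^{i-1}\rho\nu$ to $a_i$ for $1 \leq i \leq n$. Suppose inductively that
\[ a_i = A_+ + (-1)^{i-1}\rho f_l \qquad \text{for $1 \leq i \leq n - l$.} \]
For $i = 1, \dots, n-l-1$ in turn, replace $a_i$ by $\max(a_i,a_{i+1})$ if $i$ is odd, and by $\min(a_i,a_{i+1})$ if $i$ is even. Then add $(-1)^i\rho2^{-l-1}$ to these entries. This gives the same statement for $l+1$. After $k$ rounds, $a_1 = A_+ + g$. The mirror image of this procedure, with signs reversed and with minima and maxima exchanged, gives $a_0 = A_- - g$.

Next replace $a_1$ by $\min(a_1, a_0 + \rho)$, and then $a_0$ by $\min(a_0, a_1 + \rho)$. Copy $a_1$ and $a_0$ along their blocks; to copy an entry onto its neighbor, add $\frac12$ to the neighbor and take the minimum. Finally, subtract $\gamma$ from every entry. All entries stay in $[-1,1]$, and~\eqref{update} holds.

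\textit{Step 2.} Let $S - 1$ be the number of gates. Place their Hamiltonians from Lemma~\ref{gate} one after another on $[0,S-1]$, with $T = Ck$ so large that the total error is at most $\gamma/2$. Set $G_k := 0$ for $s \in [S-1,S]$, and extend periodically.

Call $[i - \frac18, i + \frac18]$ the $i$th \textit{plateau}. Given $a = [A_+,A_-]$, let $\overline a(y)$ equal $a_i$ on the $i$th plateau and be linear between plateaus. Set
\[ \phi^\pm := \overline a \pm \min\big(3, (48\dist(y,\Z) - 3)_+\big). \]
Both functions store $a$ with error $0$. Let $\phi$ be one of them, let $u$ be the solution starting from $\phi$, and write $\phi' := u(S-1,\cdot)$. On the plateaus, $\phi'$ is within $\gamma/2$ of the row $[A_+',A_-']$. Off the plateaus, $|\phi'| \leq \frac52$ gives $\phi^- + \gamma \leq \phi' \leq \phi^+$.

For a constant $c$ with $|c| \leq 1$, define
\[ v(s,y) := -\frac{cs}{S} + \begin{cases} u(s,y) &\text{if $0 \leq s \leq S-1$,}\\ (S-s)\phi'(y) + (s-S+1)(\phi(y) + c) &\text{if $S-1 \leq s \leq S$.} \end{cases} \]
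This extends to a periodic function with $|v| + |Dv| \leq Ck$. On $(0,S-1)$ we have $\mathcal L_\nu v = -c/S$. On $(S-1,S)$ we have
\[ \mathcal L_\nu v = -c/S + (\phi + c - \phi'). \]
Since $G_k$ vanishes in a neighborhood of $[S-1,S]$, inequalities which hold almost everywhere there also hold in the viscosity sense.

\textit{Step 3.} We choose the data. For $v^+$, use $\phi^+$ and $c = 0$, with the row $[\rho,0]$ if $g \geq 0$ and $[0,\rho]$ otherwise. By~\eqref{update}, $A_\pm' \leq A_\pm - \gamma$, so $\phi' \leq \phi^+$. For $v^-$, use $\phi^-$, $c = -4\gamma$, and the row $[0,0]$. Then $A_\pm' \geq -3\gamma$, so $\phi' \geq \phi^- + c$. This proves (a).

For $v_j$, use $\phi^-$ and $c = \gamma/2$, with the row $[\rho/2,0]$ if $j$ is even and $[0,\rho/2]$ if $j$ is odd. By~\eqref{update}, the block with value $\rho/2$ rises to $\rho/2 + \gamma$, and the block with value $0$ falls to $-3\gamma$. Let $Z_j$ be the periodic extension of the product of $[S-1,S]$ with the plateaus of the latter block. Off these plateaus we have $\phi' \geq \phi^- + c$, which gives the differential inequality in (b). On them, both $\phi^-$ and $\phi'$ are larger by at least $\rho/2 = \frac1{32}$ for the indices $j \pm 1$ than for $j$. This gives the other inequality.
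\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
We combine the functions $G_k$, for $k \geq k_0$ with $k_0$ large, into one Hamiltonian.

\textit{Step 1.} Rescale to unit periods by setting
\[ \tilde v(x) := k^{-10}v(Sx_2, 2nx_1), \qquad \tilde G_k(x,p_1,\nu) := k^{-10}S\,G_k\Big(Sx_2, 2nx_1, \frac{k^{10}p_1}{2n}, \nu\Big). \]
Then $D_2\tilde v + \tilde G_k(x,D_1\tilde v,\nu) = k^{-10}S\,\mathcal L_\nu v$. For $|\nu| \leq 3$ and for the functions of Lemma~\ref{circuit},
\[ |\tilde G_k| + |D_\nu\tilde G_k| + |\tilde v| + |D\tilde v| \leq Ck^{-7} \leq k^{-6}. \]

Fix smooth $\chi_1, \chi_2 \colon \R \to [0,1]$. Let $\chi_1$ equal $1$ for $|\nu| \leq 1$ and $0$ for $|\nu| \geq 2$. Let $\chi_2$ equal $1$ for $1 \leq |\nu| \leq 2$, and $0$ for $|\nu| \leq \frac12$ or $|\nu| \geq 3$. Put $\nu^k(\mu) := 10k^2(\mu + 1/k)$ and $I_k := \{\mu : |\nu^k(\mu)| \leq 1\}$, and define
\[ \Gamma(x,p_1,\mu) := \sum_{k \geq k_0}\Big(\chi_1(\nu^k(\mu))\,\tilde G_k(x,p_1,\nu^k(\mu)) + k^{-6}\chi_2(\nu^k(\mu))\Big). \]
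The terms have disjoint supports in $\mu$, and $|D_\mu\Gamma| \leq \frac12$ if $k_0$ is large. Also, $\Gamma \geq 0$ unless $\mu$ lies in some $I_k$, and $\Gamma = 0$ for $\mu \geq 0$.

Let $\tilde H(x,p)$ be the unique solution $\mu$ of $\mu - \Gamma(x,p_1,\mu) = p_2$. The left side has slope between $\frac12$ and $\frac32$ in $\mu$. So, for all $q$ and $z$,
\begin{equation}\label{implicit}
\tilde H(x,p_1,q+z) - q = \vartheta\,\big(z + \Gamma(x,p_1,q)\big) \qquad \text{for some $\vartheta \in [\tfrac23,2]$.}
\end{equation}

\textit{Step 2.} Let $\lambda_k := \exp(-(\log k)^2)$. Choose a smooth, concave, nondecreasing $F \colon \R \to \R$ with $F = 0$ on $[0,\infty)$, $F' = \lambda_k$ on $I_k$, and $F' = \lambda_{k_0}$ to the left of $I_{k_0}$. Interpolating $F'$ monotonically between consecutive intervals, we can arrange that
\[ |F^{(r)}| \leq C_r\lambda_kk^{2r} \qquad \text{on $[-\tfrac1k, -\tfrac1{k+1}]$.} \]
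Let $\Xi \geq 0$ be smooth on $\R^d$, equal to $0$ for $|p| \leq 2$ and to $|p|^2$ for large $|p|$. Define
\[ H(x,p) := F\big(\tilde H(x_1,x_2,p_1,p_2)\big) + \Xi(p), \qquad u_0(x) := \max_{-1 \leq q \leq 0}\,(qx_2 + F(q)). \]

The Hamiltonian is periodic and coercive. By the implicit function theorem, $\tilde H$ is smooth where it is nonzero. Where $-\frac1k \leq \tilde H \leq -\frac1{k+1}$, its derivatives of each fixed order are bounded by a power of $k$. Since $\lambda_k$ decays faster than any power, all derivatives of $F \circ \tilde H$ tend to zero as $\tilde H \to 0^-$. On the remaining set $\{\tilde H \geq 0\} = \{p_2 \geq 0\}$, the function $F \circ \tilde H$ vanishes. So $H \in C^\infty$.

\textit{Step 3.} We show that $\overline u(1,0) \leq 0$. For each $q$, some periodic $v$ satisfies $D_2v + \Gamma(x,D_1v,q) \geq 0$. Indeed, take the rescaled $v^+$ of Lemma~\ref{circuit}(a) if $q \in I_k$, and $v = 0$ if $q$ lies in no $I_k$. By~\eqref{implicit}, $H(x,qe_2 + Dv) \geq F(q)$, where $e_2$ is the second coordinate vector. So $\overline H(qe_2) \geq F(q)$.

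For convex Lipschitz initial data with Legendre transform $u_0^*$, Hopf's formula~\cite{BE} states that $\overline u(t,x) = \sup_p(p \cdot x - u_0^*(p) - t\overline H(p))$. Since $F$ is concave, it gives
\[ \overline u(1,0) = \max_{-1 \leq q \leq 0}\,\big(F(q) - \overline H(qe_2)\big) \leq 0. \]

\textit{Step 4.} We bound $u^\eps(1,0)$ from below. Let $k := \lceil\log_8(1/\eps)\rceil$ and $N := 2^{k-2}$. For $|j| \leq N$, define $q_j$ by $\nu^k(q_j) = \nu_j \in [-\frac12,\frac12]$, and put $p_j := q_je_2$ and $\mu_j := F(q_j)$. These are affine in $j$, and $\Gamma(\cdot,\cdot,q_j) = \tilde G_k(\cdot,\cdot,\nu_j)$.

In Lemma~\ref{switch}, use the rescaled functions from Lemma~\ref{circuit}(b) for $|j| < N$, with $\Omega_j$ the complement of the rescaled $Z_j$. For $|j| = N$, use the rescaled $v^-$. Write $\sigma := k^{-10}\gamma/2$. By~\eqref{implicit},
\[ \tilde H \leq q_j - \tfrac23\sigma \quad\text{in $\Omega_j$ for $|j| < N$}, \qquad \tilde H \leq q_j + 16\sigma \quad\text{everywhere for $|j| = N$}. \]
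Both right sides lie in $I_k$, and $\Xi$ vanishes at all the slopes involved. So the hypotheses of Lemma~\ref{switch} hold with
\[ \theta = \lambda_k\sigma/2 = \lambda_kk^{-10}2^{-k-7}, \qquad \theta' = 32\theta, \qquad \kappa = k^{-10}/32. \]
The condition $\theta + \theta' < \eps\kappa N^2$ reads $132\lambda_k < \eps8^k$, which is true for small $\eps$. Since $2^{-k} \geq \eps^{1/3}/2$ and $k \leq |\log\eps|$, we conclude that, for small $\eps$,
\[ u^\eps(1,0) - \overline u(1,0) \geq \theta - 5\eps \geq \eps^{1/3}\exp\left(-2(\log|\log\eps|)^2\right). \qedhere \]
\end{proof}

\end{document}
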